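\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,bm,enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\mx}[1]{\|#1\|_{\infty}}

\begin{document}
\title[Energy Landscape of the Curie--Weiss--Potts Model]{A Short Derivation of the Energy Landscape of the Curie--Weiss--Potts Model}
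\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the description, due to J.~Lee, of the minima, wells and saddle gates of the Curie--Weiss--Potts model with $q\ge3$ spins and no external field. The original proof of the additional phase transition for $q\ge5$ combines a computer verification for $q\le6500$ with separate estimates for larger $q$. Our proof needs no numerical computation and treats all $q$ together. We cut the simplex into polyhedral cells, one for each local minimum, and find the gates by minimizing the potential on the boundaries between the cells. The main estimate is a tangent line inequality in one variable.
\end{abstract}

\maketitle

\section{Introduction}

The Curie--Weiss--Potts model is the ferromagnetic Potts model with $q$ spins on a large complete graph; see \cite{Wu} for background. Its behavior at inverse temperature $\beta$ is governed by an explicit potential $F_\beta$ on the simplex of spin proportions. The local minima of $F_\beta$ represent the stable and metastable phases, and the Glauber dynamics passes from one phase to another through saddle points. This article concerns the way in which these minima and saddle points fit together.

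\subsubsection*{The model with $q=3$}

For three spins, the landscape was determined by Landim and Seo \cite{LS3}; see also \cite{KM}. Three ordered local minima appear at a value $\beta_1$ and become the global minima at a value $\beta_2$. They communicate through the well of the disordered minimum until that well disappears at $\beta=3$. From then on they communicate directly.

\subsubsection*{The model with $q\ge4$}

The first two transitions persist for every $q$. We refer to \cite{CDLLPS} for the slowdown of the dynamics at $\beta_1$ and to \cite{CET,EW} for the equilibrium transition at $\beta_2$. The saddle structure was found by Lee \cite{Lee}, who showed that $q=4$ resembles $q=3$, whereas for $q\ge5$ the direct route between ordered phases takes over at a value $\beta_3<q$, while the disordered well still exists. This description underlies the Eyring--Kramers formulae and Markov chain reductions of \cite[Section 4]{Lee}, which are obtained from it through the general theory of \cite{LSrw}. It is also the starting point of the recent mixing time asymptotics of Kim and Lee \cite{KL}, who quote it from \cite{Lee}. We know of no other proof.

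The hardest step in \cite{Lee} is to show that the saddle points of the direct route, at the moment they appear, are higher than those of the indirect route. This is checked by computer for $5\le q\le6500$ and extended to larger $q$ by differentiating in $q$; see \cite[Sections 8, 10 and Appendix A]{Lee}. The gates are then identified using gradient flows, symmetry and continuation in $\beta$, with a separate argument for $q=4$.

\subsubsection*{Contribution of this article}

We prove the landscape theorems \cite[Theorems 3.4--3.6]{Lee}, together with the classification of the saddle points, using only elementary calculus. We do not revisit the passage from the landscape to the dynamics. The proof rests on three observations.
\begin{itemize}
\item In a logarithmic variable, the critical points are the solutions of $\varphi_i=\beta$, where the functions $\varphi_i$ are convex and differ from one another by linear terms.
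\item A saddle point of the indirect route minimizes $F_\beta$ among all points with the same largest coordinate (Lemma \ref{l:shell}). When a saddle point of the direct route appears, it is reached from the center of the simplex along a segment on which $F_\beta$ increases, and this segment crosses the set just described. Hence the new saddle point is higher. This argument replaces both the computer verification and the estimates for large $q$.
\item The same set, together with the walls on which the largest coordinate is attained twice, separates all the local minima. Minimizing $F_\beta$ on this separating set gives the gates directly, at each fixed $\beta$.
\end{itemize}
The argument also gives an explicit formula for each well; see Lemma \ref{l:wells}.

\subsubsection*{Relation to other studies}

Several ingredients are not new. The fact that a critical point has at most two distinct coordinates is classical, as is the value of $\beta_2$ (cf.\ \cite{EW,Wu}), and our logarithmic variable is the effective field in the usual mean-field equation. We study $F_\beta$ along symmetry lines as in \cite{LS3,Lee}, and we differentiate critical values in $\beta$ as in \cite{Lee}. The walls were used in \cite[Section 9.2]{Lee} for $q=4$ and $\beta\ge4$. Optimizing over the other coordinates with one coordinate fixed is a familiar step for this model (cf.\ \cite{BCC}), and summing a tangent line bound is a standard way to prove symmetric inequalities. What we add is the choice of a slice on which that bound is sharp, and its use to compare the saddle points and to separate the wells.

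\section{Model}

Fix $q\ge3$ and let $S=\{1,\dots,q\}$. The Curie--Weiss--Potts measure at inverse temperature $\beta>0$ gives a configuration $\sigma\in S^N$ a weight proportional to $\exp\{\frac{\beta}{2N}\sum_{u,v}\mathbf{1}(\sigma_u=\sigma_v)\}$. The proportions of the spins in $\sigma$ form a point of the simplex
\[
\Xi=\{\bx\in[0,1]^q:\ x_1+\dots+x_q=1\}.
\]
By Stirling's formula, the total weight of the configurations with proportions $\bx$ is $\exp\{-\beta NF_\beta(\bx)+O(\log N)\}$, where
\begin{equation}\label{e:F}
F_\beta(\bx)=\sum_{k=1}^q f(x_k),\qquad f(t)=-\frac{t^2}{2}+\frac{t\log t}{\beta},\qquad f(0)=0.
\end{equation}
We will use repeatedly that $f'(t)=-t+(1+\log t)/\beta$ is strictly concave.

All topological notions are relative to $\Xi$. A critical point is a point with positive coordinates at which the derivative of $F_\beta$ along $\Xi$ vanishes. It is a \emph{saddle point} if the Hessian along $\Xi$ has exactly one negative eigenvalue. We write $|\bx|$ for the Euclidean norm, $\mx{\bx}$ for the largest coordinate, and $\be_1,\dots,\be_q$ for the standard basis of $\mathbb{R}^q$.

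\section{Main Results}

We introduce the relevant critical points in Section \ref{s:points} and the critical temperatures in Section \ref{s:temps}. The landscape is described in Section \ref{s:sets}. The proofs occupy Sections \ref{s:crit}--\ref{s:meta}.

\subsection{Critical Points}\label{s:points}

For $1\le i\le q-1$ and $\tau\in\mathbb{R}$, let
\begin{align*}
\bl_i(\tau)&=\frac{1}{ie^\tau+q-i}\,\big(\underbrace{e^\tau,\dots,e^\tau}_{i},\underbrace{1,\dots,1}_{q-i}\big),\\
\varphi_i(\tau)&=i\tau+\frac{q\tau}{e^\tau-1}=\Big(i-\frac q2\Big)\tau+q\,\frac\tau2\coth\frac\tau2 .
\end{align*}
Thus $\bl_i$ parametrizes a segment through $\bp=\bl_i(0)=(1/q,\dots,1/q)$. The function $\varphi_i$ is smooth, with $\varphi_i(0)=q$ and $\varphi_i'(0)=i-q/2$, and it tends to $+\infty$ as $\tau\to\pm\infty$. It is strictly convex, because $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$ for $z\ne0$. Put
\[
\beta_{s,i}=\min_{\tau\ge0}\varphi_i(\tau),\qquad i=1,2.
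\]
The sign of $\varphi_i'(0)$ shows that $\beta_{s,1}<q$, that $\beta_{s,2}<q$ if $q\ge5$, and that $\beta_{s,2}=q$ if $q\le4$.

For $\beta\ge\beta_{s,i}$, let $\tau_i\ge0$ be the largest solution of $\varphi_i=\beta$. For $\beta\ge\beta_{s,1}$, let $\rho$ be the smallest solution of $\varphi_1=\beta$. By convexity, $\rho$ has the sign of $q-\beta$, we have $\tau_1>\max\{\rho,0\}$ for $\beta>\beta_{s,1}$, and $\tau_2>0$ unless $\beta=q\le4$. Define
\[
\bu_1=\bl_1(\tau_1),\qquad \bv_1=\bl_1(\rho),\qquad \bu_2=\bl_2(\tau_2).
\]
Let $\bu_1^k$ and $\bv_1^k$ be the permutations of $\bu_1$ and $\bv_1$ in which the first coordinate is moved to position $k$. For $k\ne l$, let $\bu_2^{k,l}$ be the permutation of $\bu_2$ in which the first two coordinates are moved to positions $k$ and $l$. The three resulting families are denoted by $\cU_1$, $\cV_1$ and $\cU_2$.

\begin{rem}\label{r:dict}
The decreasing change of variable $t=1/(ie^\tau+q-i)$ turns $\varphi_i(\tau)$ into the function $g_i(t)=\frac{i}{1-qt}\log\frac{1-(q-i)t}{it}$ of \cite{Lee}, so these are the points defined there. The only difference is that we define $\cU_2$ also for $q=3$. In that case $\varphi_2(\tau)=\varphi_1(-\tau)$, and therefore
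\[
\bu_2^{k,l}=\bv_1^m\qquad\text{if } q=3,\ \beta\ge3,\ \{k,l,m\}=S.
\]
Note also that $\bu_2^{k,l}=\bv_1^k=\bp$ if $\beta=q\le4$.
\end{rem}

\begin{prop}\label{p:hess}
Let $q\ge3$.
\begin{enumerate}
\item The point $\bp$ for $\beta<q$, and the points of $\cU_1$ for $\beta>\beta_{s,1}$, are nondegenerate local minima.
\item The points of $\cV_1$ for $\beta_{s,1}<\beta<q$, and the points of $\cU_2$ for $\beta>\beta_{s,2}$, are nondegenerate saddle points. The only other saddle points are the points of $\cU_2$ for $\beta=\beta_{s,2}<q$, which are degenerate.
\end{enumerate}
\end{prop}

\subsection{Critical Temperatures}\label{s:temps}

The first two critical temperatures are
\[
\beta_1=\beta_{s,1},\qquad \beta_2=\frac{2(q-1)}{q-2}\log(q-1).
\]
The third is provided by the next proposition.

\begin{prop}\label{p:temps}
Let $q\ge3$.
\begin{enumerate}
\item We have $\beta_1<\beta_2<\beta_{s,2}$.
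\item If $q\ge5$, the function $D(\beta)=\beta[F_\beta(\bu_2)-F_\beta(\bv_1)]$ is continuous and strictly decreasing on $[\beta_{s,2},q]$, and $D(\beta_{s,2})>0>D(q)$.
\end{enumerate}
\end{prop}

As in \cite{Lee}, let $\beta_3$ be the unique zero of $D$ if $q\ge5$, and let $\beta_3=q$ if $q\le4$. Then $\beta_1<\beta_2<\beta_3\le q$, and $\beta_3<q$ exactly when $q\ge5$.

\subsection{Wells and Saddle Gates}\label{s:sets}

We begin with the minima.

\begin{thm}\label{t:min}
Let $q\ge3$.
\begin{enumerate}
\item For $\beta<\beta_1$, the only critical point is $\bp$. For $\beta=\beta_1$, the critical points are $\bp$ and the points of $\cU_1=\cV_1$.
\item The set of local minima is $\{\bp\}$ for $\beta\le\beta_1$, is $\{\bp\}\cup\cU_1$ for $\beta_1<\beta<q$, and is $\cU_1$ for $\beta\ge q$.
\item The set of global minima is $\{\bp\}$ for $\beta<\beta_2$, is $\{\bp\}\cup\cU_1$ for $\beta=\beta_2$, and is $\cU_1$ for $\beta>\beta_2$.
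\end{enumerate}
\end{thm}

For $\beta>\beta_1$, set
\[
H_\beta=\begin{cases}F_\beta(\bv_1)&\text{if }\beta<\beta_3,\\ F_\beta(\bu_2)&\text{if }\beta\ge\beta_3.\end{cases}
\]
The well $\cW_k$, $k\in S$, is the component of $\bu_1^k$ in $\{F_\beta<H_\beta\}$, and the well $\cW_\fo$ is the component of $\bp$ in $\{F_\beta<F_\beta(\bv_1)\}$. A well is empty if the point does not belong to the sublevel set in question. The gate between two wells is $\Sigma_{k,l}=\overline{\cW_k}\cap\overline{\cW_l}$, where $k,l\in S\cup\{\fo\}$ are distinct.

\begin{thm}\label{t:main}
Let $q\ge3$ and $\beta>\beta_1$, and let $k,l\in S$ be distinct.
\begin{enumerate}
\item The wells $\cW_\fo,\cW_1,\dots,\cW_q$ are pairwise disjoint. The well $\cW_k$ is nonempty, and $\cW_\fo$ is nonempty if and only if $\beta<q$.
\item $\Sigma_{k,l}=\emptyset$ if $\beta<\beta_3$, and $\Sigma_{k,l}=\{\bu_2^{k,l}\}$ if $\beta\ge\beta_3$.
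\item $\Sigma_{\fo,k}=\{\bv_1^k\}$ if $\beta\le\beta_3$ and $\beta<q$. Otherwise $\Sigma_{\fo,k}=\emptyset$.
\item If $\beta_3<\beta<q$, then $F_\beta(\bv_1)>H_\beta$ and $\{F_\beta<F_\beta(\bv_1)\}$ has exactly two components. One is $\cW_\fo$, the other contains $\cU_1$, and the intersection of their closures is $\cV_1$.
\end{enumerate}
\end{thm}

\begin{rem}
By Remark \ref{r:dict}, Theorem \ref{t:main} gives \cite[Theorem 3.5]{Lee} for $q\le4$ and \cite[Theorem 3.6]{Lee} for $q\ge5$. Theorems \ref{t:min} and \ref{t:main}(1) give \cite[Theorem 3.4]{Lee}, with one correction at an endpoint. Uniqueness of the critical point is stated there for $\beta\le\beta_1$, but at $\beta=\beta_1$ only the local minimum is unique, in agreement with \cite[Lemma 6.2]{Lee}.
\end{rem}

\section{Investigation of Critical Points}\label{s:crit}

In Section \ref{s:class} we find the critical points and prove Proposition \ref{p:hess}. In Section \ref{s:walls} we locate the local minima of $F_\beta$ on the simplex and on its walls.

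\subsection{Classification}\label{s:class}

Let $b=b(\tau)$ and $s=s(\tau)$ be the first and last coordinates of $\bl_i(\tau)$. Then
\[
b=e^\tau s,\qquad b-s=\frac{\tau}{\varphi_i(\tau)},\qquad ib'=-(q-i)s'>0 .
\]
In particular $\varphi_i>0$, and
\begin{equation}\label{e:fb}
f'(b)-f'(s)=\frac\tau\beta-\frac{\tau}{\varphi_i(\tau)} .
\end{equation}
Multiplying by $ib'$ gives
\begin{equation}\label{e:line}
\frac{d}{d\tau}F_\beta(\bl_i(\tau))=c_i(\tau)\,\tau\,[\varphi_i(\tau)-\beta],\qquad c_i=\frac{ib'}{\beta\varphi_i}>0.
\end{equation}

\begin{lem}\label{l:crit}
The critical points other than $\bp$ are the permutations of the points $\bl_i(\tau)$ with $1\le i\le q-1$, $\tau>0$ and $\varphi_i(\tau)=\beta$. The coordinate values $b>s$ of such a point satisfy
\begin{equation}\label{e:bs}
f'(b)=f'(s),\qquad f''(b)<0<f''(s),\qquad b=\frac1\beta\,\frac{\tau}{1-e^{-\tau}} .
\end{equation}
\end{lem}

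\begin{proof}
A point is critical if and only if the numbers $f'(x_k)$ are all equal. Since $f'$ is strictly concave, it takes each value at most twice. Hence a critical point other than $\bp$ is a permutation of some $\bl_i(\tau)$ with $\tau>0$, and by \eqref{e:fb} such a point is critical exactly when $\varphi_i(\tau)=\beta$. By Rolle's theorem, the strictly decreasing function $f''$ then vanishes in $(s,b)$. Finally, $b(1-e^{-\tau})=b-s=\tau/\beta$.
\end{proof}

\begin{lem}\label{l:line}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item If $\beta\le\beta_{s,i}$, then $F_\beta\circ\bl_i$ is strictly increasing on $[0,\infty)$. If $\beta>\beta_{s,i}$, its only local minimum in $(0,\infty)$ is $\tau_i$.
\item If $\beta_1<\beta<q$, then $F_\beta\circ\bl_1$ is strictly increasing on $[0,\rho]$ and strictly decreasing on $[\rho,\tau_1]$.
\item If $\beta\ge q$, then $F_\beta\circ\bl_i$ is strictly decreasing on $[0,\tau_i]$, and $F_\beta\circ\bl_1$ is increasing on $[\rho,0]$.
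\end{enumerate}
\end{lem}

\begin{proof}
The strictly convex function $\varphi_i-\beta$ has at most two zeros, and it is negative exactly between them. Each assertion now follows from \eqref{e:line}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hess}]
The Hessian at $\bx$ is the form $Q(\bm w)=\sum_kf''(x_k)w_k^2$ on the space $\{\sum_kw_k=0\}$. At $\bp$ it equals $(q/\beta-1)|\bm w|^2$. Thus $\bp$ is a nondegenerate local minimum for $\beta<q$, and it is never a saddle point since $q-1\ge2$.

At a critical point $\bl_i(\tau)$ with $\tau>0$, the space splits into three $Q$-orthogonal parts: the vectors supported on the first $i$ coordinates, the vectors supported on the last $q-i$ coordinates, and the line spanned by $\bl_i'(\tau)$. By \eqref{e:bs}, $Q$ is negative definite on the first part, which has dimension $i-1$, and positive definite on the second. By \eqref{e:line}, $Q(\bl_i'(\tau))=c_i(\tau)\tau\varphi_i'(\tau)$. Hence the number of negative eigenvalues is
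\[
i-1+\mathbf 1\{\varphi_i'(\tau)<0\},
\]
and the point is degenerate exactly when $\varphi_i'(\tau)=0$. For $\beta>\beta_{s,1}$ we have $\varphi_1'(\tau_1)>0$, which completes (1). The number above equals one in two cases. The first is $i=1$ and $\tau=\rho\in(0,\tau_1)$, which occurs when $\beta_{s,1}<\beta<q$. The second is $i=2$ and $\tau=\tau_2>0$, and here $\varphi_2'(\tau_2)=0$ exactly when $\beta=\beta_{s,2}$. This proves (2).
\end{proof}

\subsection{Local Minima on the Simplex and on the Walls}\label{s:walls}

Let $\cK_i$ be the set of points of $\Xi$ whose largest coordinate occurs at least $i$ times. Thus $\cK_1=\Xi$, and $\cK_2$ is the union of the walls $\{x_k=x_l=\mx{\bx}\}$, $k\neq l$.

\begin{lem}\label{l:walls}
Let $i\in\{1,2\}$. If $\bx\ne\bp$ is a local minimum of the restriction of $F_\beta$ to $\cK_i$, then $\beta>\beta_{s,i}$ and $\bx\in\cU_i$.
\end{lem}

\begin{proof}
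The points $(1-\epsilon)\bx+\epsilon\bp$ belong to $\cK_i$. If a coordinate of $\bx$ vanished, they would be lower than $\bx$ for small $\epsilon>0$, because $f'(0+)=-\infty$. So all coordinates are positive.

We may assume that the largest coordinates are $x_1=\dots=x_n$, where $i\le n<q$. For $k>n$ and small $|\epsilon|$, the point $\bx+\epsilon(\be_1+\dots+\be_n-n\be_k)$ belongs to $\cK_i$. Hence $f'(x_k)=f'(x_1)$, and $\bx$ is a critical point. By Lemma \ref{l:crit}, $\bx=\bl_n(\tau)$ with $\tau>0$, and $f''(x_1)<0$.

If $n>i$, then $\bx+\epsilon(\be_1+\dots+\be_i-i\be_{i+1})$ belongs to $\cK_i$ for small $\epsilon>0$, and it is lower than $\bx$ since $f''(x_1)<0$. Therefore $n=i$. As $\bl_i$ maps $(0,\infty)$ into $\cK_i$, the number $\tau$ is a local minimum of $F_\beta\circ\bl_i$, and Lemma \ref{l:line}(1) applies.
\end{proof}

\section{Comparison of Heights}\label{s:heights}

This section contains the main estimate and the proofs of Proposition \ref{p:temps} and Theorem \ref{t:min}.

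\subsection{A Barrier around the Disordered State}

For $\beta>\beta_1$, define
\[
a=\begin{cases}\mx{\bv_1}&\text{if }\beta<q,\\ 1/q&\text{if }\beta\ge q,\end{cases}
\qquad\qquad \cB=\{\bx\in\Xi:\ \mx{\bx}=a\}.
\]
For $\beta<q$ we have $a>1/q$, so $\cB$ surrounds $\bp$. For $\beta\ge q$ we have $\cB=\{\bp\}$.

\begin{lem}\label{l:shell}
If $\beta_1<\beta<q$, then $F_\beta\ge F_\beta(\bv_1)$ on $\cB$, with equality exactly on $\cV_1$.
\end{lem}

\begin{proof}
Write $\bv_1=(a,s,\dots,s)$, so that $s<a$ and $f'(s)=f'(a)$. By strict concavity, $f'<f'(s)$ on $(0,s)$ and $f'>f'(s)$ on $(s,a)$. Therefore
\[
f(t)\ge f(s)+f'(s)(t-s)\qquad\text{for }0\le t\le a,
\]
with equality only at $t=s$. Let $\bx\in\cB$, say with $x_1=a$. The coordinates $x_2,\dots,x_q$ lie in $[0,a]$ and add up to $(q-1)s$. Summing the inequality over them gives $F_\beta(\bx)\ge f(a)+(q-1)f(s)=F_\beta(\bv_1)$, with equality only for $\bx=\bv_1$.
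\end{proof}

\begin{lem}\label{l:outside}
Let $\beta>\beta_1$. Then $\mx{\bu_1}>a$. If $\beta\ge\beta_{s,2}$ and $\bu_2\ne\bp$, then also $\mx{\bu_2}>a$.
\end{lem}

\begin{proof}
For $\beta\ge q$, every point other than $\bp$ has a coordinate larger than $a$. Let $\beta<q$. Since $\tau/(1-e^{-\tau})$ is strictly increasing, by \eqref{e:bs} it suffices to show that $\tau_1$ and $\tau_2$ exceed $\rho$. We know this for $\tau_1$. For $\tau_2$, it follows from $\varphi_1(\tau_2)=\varphi_2(\tau_2)-\tau_2<\beta$.
\end{proof}

\subsection{Proofs of Proposition \ref{p:temps} and Theorem \ref{t:min}}

As functions of $\beta$, the roots $\rho$, $\tau_1$ and $\tau_2$ are inverses of monotone branches of $\varphi_1$ or $\varphi_2$. They are therefore continuous, and smooth in the interior of their domains. If $\mathbf c=\mathbf c(\beta)$ is one of $\bp,\bv_1,\bu_1,\bu_2$, then the derivative of $F_\beta$ along $\Xi$ vanishes at $\mathbf c$, so \eqref{e:F} gives
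\begin{equation}\label{e:env}
\frac{d}{d\beta}\big[\beta F_\beta(\mathbf c)\big]=-\frac12|\mathbf c|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:temps}]
(1) Let $L=\log(q-1)$. Substitution gives
\begin{equation}\label{e:L}
\varphi_1(L)=\varphi_1(2L)=\beta_2 .
\end{equation}
By strict convexity, $\beta_1<\beta_2<\varphi_1(0)=q$ and $\{\varphi_1<\beta_2\}=(L,2L)$. For $\tau>0$, we have
\[
\varphi_2(\tau)=\varphi_1(\tau)+\tau=\varphi_1(2\tau)+\frac{q\tau}{e^\tau+1}.
\]
The numbers $\tau$ and $2\tau$ cannot both lie in $(L,2L)$, so $\varphi_2(\tau)>\beta_2$. Since also $\varphi_2(0)=q>\beta_2$, we obtain $\beta_{s,2}>\beta_2$.

(2) Let $\beta=\beta_{s,2}$, which lies in $(\beta_1,q)$. By Lemma \ref{l:outside}, the segment from $\bp$ to $\bu_2$ meets $\cB$ at a point $\bx\ne\bu_2$. By Lemma \ref{l:line}(1), $F_\beta$ is strictly increasing along this segment. Lemma \ref{l:shell} now gives
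\[
F_\beta(\bu_2)>F_\beta(\bx)\ge F_\beta(\bv_1),
\]
that is, $D(\beta_{s,2})>0$. At $\beta=q$ we have $\bv_1=\bp$ and $\tau_2>0$, so $D(q)<0$ by Lemma \ref{l:line}(3).

Finally, let $\beta_{s,2}<\beta<q$ and $m=\mx{\bu_2}$, so that $m>a>1/q$. The function $t^2+(1-t)^2/(q-1)$ is strictly increasing for $t\ge1/q$. Hence, by the Cauchy--Schwarz inequality,
\[
|\bu_2|^2\ge m^2+\frac{(1-m)^2}{q-1}>a^2+\frac{(1-a)^2}{q-1}=|\bv_1|^2 .
\]
By \eqref{e:env}, this means that $D'(\beta)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
For $\tau>0$ we have $\varphi_i(\tau)=\varphi_1(\tau)+(i-1)\tau\ge\beta_1$, with equality only if $i=1$ and $\tau$ is the minimizer of $\varphi_1$. Thus (1) follows from Lemma \ref{l:crit}.

Part (2) follows from Lemma \ref{l:walls} with $i=1$ and Proposition \ref{p:hess}(1), since $\bp$ is not a local minimum for $\beta\ge q$ by Lemma \ref{l:line}(3).

For (3), it remains to compare $\bp$ and $\bu_1$ when $\beta>\beta_1$. Since $|\bu_1|>|\bp|$, the function $\beta[F_\beta(\bu_1)-F_\beta(\bp)]$ is strictly decreasing by \eqref{e:env}. At $\beta=\beta_2$ we have $\tau_1=2L$ by \eqref{e:L}, so that $\bu_1=\big(\frac{q-1}{q},\frac1{q(q-1)},\dots,\frac1{q(q-1)}\big)$ and
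\[
F_{\beta_2}(\bu_1)-F_{\beta_2}(\bp)=-\frac{(q-2)^2}{2q(q-1)}+\frac{(q-2)L}{q\beta_2}=0 .\qedhere
\]
\end{proof}

\section{Characterization of Wells and Gates}\label{s:meta}

In this section we fix $\beta>\beta_1$ and prove Theorem \ref{t:main}.

\subsection{Decomposition into Cells}

Define the cells
\[
\cR_\fo=\{\bx\in\Xi:\ \mx{\bx}<a\},\qquad
\cR_k=\{\bx\in\Xi:\ x_k>a\text{ and }x_k>x_l\text{ for all }l\ne k\},
\]
where $k\in S$. They are open and pairwise disjoint, and the complement of their union is the compact set
\[
\cZ=\cB\cup\{\bx\in\cK_2:\ \mx{\bx}\ge a\}.
\]
By Theorem \ref{t:min}(2) and Lemma \ref{l:outside}, the cell $\cR_k$ contains exactly one local minimum of $F_\beta$, namely $\bu_1^k$. For $\beta<q$ the only local minimum in $\cR_\fo$ is $\bp$, and for $\beta\ge q$ this cell is empty.

\begin{lem}\label{l:Z}
The minimum of $F_\beta$ on $\cZ$ is $H_\beta$. The set of minimizers is $\cV_1$ if $\beta<\beta_3$, is $\cV_1\cup\cU_2$ if $\beta=\beta_3$, and is $\cU_2$ if $\beta>\beta_3$.
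\end{lem}

\begin{proof}
A minimizer that lies in $\cB$ belongs to $\cV_1$ if $\beta<q$, by Lemma \ref{l:shell}, and equals $\bp$ if $\beta\ge q$. Near a minimizer outside $\cB$, the set $\cZ$ coincides with $\cK_2$. By Lemma \ref{l:walls}, such a minimizer can exist only if $\beta>\beta_{s,2}$, and it then belongs to $\cU_2$. Moreover, $\cU_2\subset\cZ$ for $\beta>\beta_{s,2}$ by Lemma \ref{l:outside}. It remains to compare these candidates.

If $\beta\le\beta_{s,2}$, the only candidates are the points of $\cV_1$; this includes the case $\beta=q\le4$, in which $\cV_1=\cU_2=\{\bp\}$. If $\beta_{s,2}<\beta<q$, the comparison is given by Proposition \ref{p:temps}(2). If $\beta>\beta_{s,2}$ and $\beta\ge q$, then $F_\beta(\bu_2)<F_\beta(\bp)$ by Lemma \ref{l:line}(3).
\end{proof}

Every component $C$ of a sublevel set $\{F_\beta<h\}$ contains a local minimum of $F_\beta$. Indeed, $C$ is open and $F_\beta=h$ on $\overline C\setminus C$, so the minimum of $F_\beta$ over $\overline C$ is attained in $C$. This identifies the wells.

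\begin{lem}\label{l:wells}
We have $\cW_k=\cR_k\cap\{F_\beta<H_\beta\}$ for $k\in S$, and $\cW_\fo=\cR_\fo\cap\{F_\beta<F_\beta(\bv_1)\}$.
\end{lem}

\begin{proof}
By Lemma \ref{l:Z}, the set $\{F_\beta<H_\beta\}$ does not meet $\cZ$, so its intersection with $\cR_k$ is a union of its components. Each of these components contains a local minimum, which must be $\bu_1^k$. This proves the first formula. For $\beta<q$, the second follows in the same way, because $\{F_\beta<F_\beta(\bv_1)\}$ does not meet $\cB$ by Lemma \ref{l:shell}. For $\beta\ge q$, Lemma \ref{l:line}(3) gives $F_\beta(\bp)\ge F_\beta(\bv_1)$, so both sides are empty.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We first check that the expected gates touch the wells.

\begin{lem}\label{l:touch}
Let $k,l\in S$ be distinct. Then
\[
\bv_1^k\in\overline{\cW_\fo}\ \text{ if }\beta<q,\qquad
\bv_1^k\in\overline{\cW_k}\ \text{ if }\beta\le\beta_3,\qquad
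\bu_2^{k,l}\in\overline{\cW_k}\ \text{ if }\beta\ge\beta_3 .
\]
\end{lem}

\begin{proof}
By symmetry we may take $k=1$ and $l=2$. We use Lemma \ref{l:wells}, and recall that the first coordinate of $\bl_1(\tau)$ increases with $\tau$. If $\beta<q$, then $\bl_1(\tau)\in\cW_\fo$ for $0\le\tau<\rho$ by Lemma \ref{l:line}(2). If $\beta\le\beta_3$, then $\rho\ge0$, $a=\mx{\bv_1}$ and $H_\beta=F_\beta(\bv_1)$, so $\bl_1(\tau)\in\cW_1$ for $\rho<\tau\le\tau_1$ by Lemma \ref{l:line}(2) and (3). Letting $\tau\to\rho$ proves the first two assertions.

Let $\beta\ge\beta_3$. If $\beta=q\le4$, then $\bu_2=\bv_1$ and the second assertion applies. Otherwise $b=\mx{\bu_2}>a$ by Lemma \ref{l:outside}. For small $\epsilon>0$, the point $\bu_2+\epsilon(\be_1-\be_2)$ then lies in $\cR_1$, and its height is $H_\beta+f''(b)\epsilon^2+o(\epsilon^2)<H_\beta$ by \eqref{e:bs}. Hence it lies in $\cW_1$.
\end{proof}

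\begin{proof}[Proof of Theorem \ref{t:main}]
(1) By Lemma \ref{l:wells}, the wells lie in distinct cells, and $\cW_\fo=\emptyset$ for $\beta\ge q$. All the other wells are nonempty by Lemma \ref{l:touch}.

(2) By Lemma \ref{l:wells}, a point $\bx\in\Sigma_{k,l}$ satisfies $x_k=x_l=\mx{\bx}\ge a$ and $F_\beta(\bx)\le H_\beta$. It is therefore one of the minimizers listed in Lemma \ref{l:Z}. For $\beta<q$, the points of $\cV_1$ have a single largest coordinate. Hence no such $\bx$ exists if $\beta<\beta_3$, and $\bx=\bu_2^{k,l}$ if $\beta\ge\beta_3$. In the latter case $\bu_2^{k,l}$ does belong to $\Sigma_{k,l}$, by Lemma \ref{l:touch}.

(3) By (1), we may assume that $\beta<q$. A point $\bx\in\Sigma_{\fo,k}$ satisfies $x_k=\mx{\bx}=a$ and $F_\beta(\bx)\le H_\beta$. By Lemmas \ref{l:Z} and \ref{l:outside}, this forces $\beta\le\beta_3$ and $\bx=\bv_1^k$. The converse is again Lemma \ref{l:touch}.

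(4) Proposition \ref{p:temps}(2) gives $H_\beta<F_\beta(\bv_1)$. The connected sets $\overline{\cW_k}$, $k\in S$, are thus contained in $\{F_\beta<F_\beta(\bv_1)\}$, and they meet pairwise by (2). So they lie in a single component $\cW'$, which contains $\cU_1$. Since every component contains a local minimum, there are no components other than $\cW_\fo$ and $\cW'$. By Lemma \ref{l:shell}, $\cW'$ does not meet $\cB$, so $\cW'\subset\{\mx{\bx}>a\}$. Consequently $\cW'\ne\cW_\fo$ and
\[
\overline{\cW_\fo}\cap\overline{\cW'}\subset\cB\cap\{F_\beta\le F_\beta(\bv_1)\}=\cV_1 .
\]
Conversely, $\bv_1\in\overline{\cW_\fo}$ by Lemma \ref{l:touch}, and $\bv_1\in\overline{\cW'}$ because $\bl_1(\tau)\in\cW'$ for $\rho<\tau\le\tau_1$ by Lemma \ref{l:line}(2). By symmetry, the same holds for every point of $\cV_1$.
\end{proof}

\end{document}
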